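\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\defn}[1]{{\bfseries #1}}
\newcommand{\Disc}{\mathcal{D}}
\newcommand{\Tn}{\mathcal{T}_n}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\setminus}

\title{Sharp Bounds for the Discrepancy of Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner, Krivelevich and Michaeli proved that the $r$-colour spanning-tree discrepancy $D$ of an $n$-vertex graph $G$ has the order of its balanced separation number $s_r(G)$, provided that $G$ is $3$-connected, or that $G$ is $2$-connected and $s_r(G)\ge C(r)\sqrt n$.
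We extend this theorem to all connected graphs and determine its optimal constants.

For an arbitrary connected graph, the discrepancy is governed by the least separation number of a graph with the same cycle matroid. This number lies between $D/(r-1)+1$ and $\max\{r,(4r-1)(D-1)\}$, and both bounds are attained.
For $k$-connected graphs with $k\ge3$ we prove that $s_r(G)\le(\frac{kr}{k-2}-1)(D-1)$, where the coefficient is optimal for all $k$ and $r$.
For $2$-connected graphs we show that the separation number forces large discrepancy once it passes $(r-1)\sqrt n$, and that this threshold is exact up to an additive constant.
As an application, we find the asymptotic value of the two-colour spanning-tree discrepancy of the hypercube.
\end{abstract}

\section{Introduction}\label{sec:intro}

A discrepancy problem for graphs asks how evenly the edges of a host graph can be coloured, when evenness is tested on every subgraph of a prescribed kind.
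For copies of a given spanning tree in the complete graph, the problem goes back to Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS}.
Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} turned to general host graphs, and one of the families they considered is that of all spanning trees of the host.
Gishboliner, Krivelevich and Michaeli~\cite{GKM} then showed that, for any number of colours, the discrepancy of this family is controlled by vertex separators as long as the host is sufficiently connected.
In this paper we remove the connectivity assumption and make the relation sharp.

We use the normalisation of~\cite{GKM}. For $r\ge2$ and a connected $n$-vertex graph $G$, the \defn{$r$-colour spanning-tree discrepancy} of $G$ is
\[
\Disc_r(G,\Tn)=\min_{f:E(G)\to[r]}\ \max_{T}\ \max_{i\in[r]}\ \bigl(r\cdot|f^{-1}(i)\cap E(T)|-(n-1)\bigr),
\]
where $T$ ranges over the spanning trees of $G$.
A \defn{balanced $r$-separation} of $G$ consists of disjoint, possibly empty, vertex sets $V_1,\dots,V_r$ of equal size, no two of which are joined by an edge.
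The \defn{balanced $r$-separation number} $s_r(G)$ is the least possible number of vertices outside $V_1\cup\dots\cup V_r$.
Giving colour $i$ to the edges that touch $V_i$ shows that
\begin{equation}\label{eq:ub}
\Disc_r(G,\Tn)\le(r-1)(s_r(G)-1);
\end{equation}
see~\cite{BCJP} for $r=2$ and~\cite{GKM} in general.
The main theorem of~\cite{GKM} is a partial converse. It provides $C=C(r)$ such that $\Disc_r(G,\Tn)\ge\lfloor s_r(G)/C\rfloor$ for all $3$-connected graphs, and for all $2$-connected graphs with $s_r(G)\ge C\sqrt n$.
The proof gives $s_r(G)=O(rd+r^2)$, where $d=\Disc_r(G,\Tn)$ for $3$-connected graphs and $d=\max\{\Disc_r(G,\Tn),\sqrt{rn}\}$ for $2$-connected ones.

This theorem was applied to randomly perturbed graphs by Chen, Liu and Yang~\cite{CLY}.
Other later work, such as that of Hollom, Lichev, Mond and Portier~\cite{HLMP} and of Christoph, Gishboliner and Krivelevich~\cite{CGK}, concerns copies of a fixed spanning graph in a dense host.
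To our knowledge, the theorem itself has not been improved.

\subsection{Arbitrary Connected Graphs}

Inequality~\eqref{eq:ub} has no converse for all connected graphs. As noted in~\cite{GKM}, a clique with $r-1$ pendant edges at each vertex has discrepancy at most $1$ and a separation number linear in $n$.
One reason for such examples is that the discrepancy depends only on which edge sets are spanning trees, while $s_r$ depends on more.

Call two connected graphs \defn{equivalent} if some bijection between their edge sets carries the spanning trees of one onto those of the other; that is, if their cycle matroids are isomorphic.
By a theorem of Whitney~\cite{Whi} (see~\cite[Section~5.3]{Oxl}), equivalent graphs differ only by regluing at cut vertices and twisting at pairs of vertices, and a $3$-connected graph is equivalent only to its isomorphic copies.
Define
\[
s_r^*(G)=\min\{s_r(G'):G'\text{ is equivalent to }G\}.
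\]
Our main result says that these operations account for every failure of the converse to~\eqref{eq:ub}.

\begin{theorem}\label{thm:all}
Let $r\ge2$, let $G$ be a connected $n$-vertex graph, and put $D=\Disc_r(G,\Tn)$. Then
\[
\frac{D}{r-1}+1\ \le\ s_r^*(G)\ \le\ \max\{r,\ (4r-1)(D-1)\}.
\]
In particular, $\Disc_r(G,\Tn)\ge\lfloor s_r^*(G)/(4r-1)\rfloor$.
\end{theorem}

Since $s_r^*(G)=s_r(G)$ for $3$-connected $G$, this contains the first case of the theorem of~\cite{GKM}.
Comparisons between separations of a graph and of its cycle matroid are known in other settings, notably for connectivity~\cite[Section~8.6]{Oxl} and for branch-width~\cite{HM,MT}; neither involves an exact balance condition.

\subsection{Graphs of Given Connectivity}

We now return to $s_r(G)$ and sharpen both cases of the theorem of~\cite{GKM}.

\begin{theorem}\label{thm:k}
Let $r\ge2$ and $k\ge3$. Every $k$-connected $n$-vertex graph $G$ satisfies
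\[
s_r(G)\le\Bigl(\frac{kr}{k-2}-1\Bigr)\bigl(\Disc_r(G,\Tn)-1\bigr).
\]
In particular, $\Disc_r(G,\Tn)\ge s_r(G)/(3r-1)+1$ whenever $G$ is $3$-connected.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $r\ge2$. Every $2$-connected $n$-vertex graph $G$ satisfies
\[
s_r(G)\le(r-1)\sqrt n+(4r-1)\Disc_r(G,\Tn)+O_r(1).
\]
\end{theorem}

So for $2$-connected graphs the discrepancy tends to infinity whenever $s_r(G)-(r-1)\sqrt n$ does, and it has order $s_r(G)$ when $s_r(G)\ge(r-1+\varepsilon)\sqrt n$ for a fixed $\varepsilon>0$.
The next proposition states the sense in which the three theorems are best possible.

\begin{proposition}\label{prop:tight}
Fix $r\ge2$ and $k\ge3$, and write $D=\Disc_r(G,\Tn)$, where $n=|V(G)|$. Each of the following holds for graphs $G$ with arbitrarily large $s_r(G)$.
\begin{enumerate}
\item $G$ is $k$-connected and $s_r(G)\ge(\frac{kr}{k-2}-1)(D-1)-r$.
\item $G$ is $2$-connected and $s_r^*(G)=(4r-1)(D-1)$.
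\item $G$ is $2$-connected, $D\le1$ and $s_r(G)>(r-1)\sqrt n$.
\item $G$ is $k$-connected and $s_r^*(G)=s_r(G)=\frac{D}{r-1}+1$.
\end{enumerate}
\end{proposition}

In Theorem~\ref{thm:two} it is the threshold $(r-1)\sqrt n$ that is exact. We do not claim that the coefficient $4r-1$ remains optimal in the presence of this term.

For two colours, the bounds in~\eqref{eq:ub} and Theorem~\ref{thm:k} approach each other as the connectivity grows, and the separation number gives the asymptotic value of the discrepancy.

\begin{corollary}[Two colours]\label{cor:two}
If $G$ is a $k$-connected $n$-vertex graph and $k\ge3$, then
\[
\frac{k-2}{k+2}\cdot s_2(G)+1\le\Disc_2(G,\Tn)\le s_2(G)-1.
\]
\end{corollary}

As an example we take the $d$-dimensional hypercube $Q_d$, for which the order of magnitude was found in~\cite{GKM}.

\begin{corollary}[The hypercube]\label{cor:cube}
With $n=2^d$, we have $\Disc_2(Q_d,\Tn)=(1+O(1/d))\binom{d}{\lfloor d/2\rfloor}$.
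\end{corollary}

\paragraph{Organisation}
Section~\ref{sec:main} sets up the common framework and proves Theorems~\ref{thm:all} and~\ref{thm:k}.
Section~\ref{sec:two} derives Theorem~\ref{thm:two} from a lemma on recolouring necklaces.
The constructions for Proposition~\ref{prop:tight} are in Section~\ref{sec:tight}, and the corollaries are deduced in Section~\ref{sec:cor}.

\paragraph{Notation and terminology}
Graphs are finite and simple, host graphs have at least two vertices, and $k$-connected means $k$-vertex-connected.
For a graph $X$ we write $|X|$ for its number of vertices.
Constants implicit in $O_r(\cdot)$ depend only on $r$.

\section{Proof of Theorems~\ref{thm:all} and~\ref{thm:k}}\label{sec:main}

Let $G$ be a connected $n$-vertex graph and let $f:E(G)\to[r]$.
A \defn{piece} is a connected component, with at least one edge, of the graph formed by one colour class. We write $f(X)$ for the colour of a piece $X$.
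A vertex is \defn{pure} if it lies in exactly one piece, and \defn{mixed} otherwise.
Let $P_i$ be the set of pure vertices lying in pieces of colour $i$, and let $M$ be the set of mixed vertices.

Every forest extends to a spanning tree, so the largest number of colour-$i$ edges in a spanning tree is $\rho_i:=\sum_{f(X)=i}(|X|-1)$. Put
\[
\rho=\max_i\rho_i,\qquad \mu=\sum_i\rho_i-n,\qquad y=\sum_i(\rho-\rho_i).
\]
Call $f$ \defn{optimal} if it attains $D=\Disc_r(G,\Tn)$. In that case
\begin{equation}\label{eq:D}
D-1=r\rho-n=\mu+y,\qquad\text{and}\qquad\rho_i\ge\rho-y\quad\text{for all }i.
\end{equation}

Our separations come from \defn{labellings}, which are maps $g$ from the set of pieces to $[r]$.
Let $V_i(g)$ be the set of vertices all of whose pieces have label $i$.

\begin{observation}\label{obs:label}
If $f$ is optimal and $g$ is a labelling with $|V_i(g)|\ge\rho-\ell$ for every $i$, then $s_r(G)\le r\ell-(D-1)$.
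\end{observation}
\begin{proof}
The sets $V_i(g)$ are disjoint. No edge joins two of them, because the ends of an edge lie in a common piece. Trimming them to the size of the smallest gives $s_r(G)\le n-r(\rho-\ell)$. Now use~\eqref{eq:D}.
\end{proof}

Let $B$ be the bipartite graph whose nodes are the pieces and the mixed vertices, each piece being adjacent to the mixed vertices it contains. In this section and the next, $d(\cdot)$ denotes degree in $B$.
The graph $B$ is essentially the incidence graph of the hypergraph of monochromatic components used in~\cite{GKM}, and the idea of controlling its high-degree nodes by the discrepancy is also taken from there.

A piece $X$ has $|X|-d(X)$ pure vertices. This gives the first identity below, and summing over $i$ gives the second:
\begin{equation}\label{eq:count}
\rho_i-|P_i|=\sum_{f(X)=i}(d(X)-1),\qquad
\mu=\sum_X(d(X)-1)-|M|=|E(B)|-|V(B)|.
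\end{equation}
A \defn{bead} is a piece of degree $2$, and a \defn{branch node} is a node of degree at least $3$.
Let $Z$ be the set of branch nodes, and let $Z_i\subseteq Z$ consist of those that are pieces of colour $i$.

\begin{lemma}\label{lem:B}
Suppose that $G$ is $2$-connected and $f$ uses at least two colours. Then $B$ is connected and has minimum degree at least $2$. Moreover $\mu\ge0$, with equality exactly when $B$ is a cycle, and for every $i$,
\begin{equation}\label{eq:branch}
\sum_{z\in Z_i}(d(z)-1)+\frac12\sum_{z\in Z\sm Z_i}d(z)\le4\mu.
\end{equation}
\end{lemma}
\begin{proof}
Since $G$ is connected and pieces meet only in mixed vertices, $B$ is connected.
If the edges of a $2$-connected graph are split into two nonempty sets, then at least two vertices touch both sets. Hence every piece has at least two mixed vertices. Every mixed vertex lies in at least two pieces by definition.
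Now~\eqref{eq:count} gives $\sum_{z\in Z}(d(z)-2)=2\mu$. The remaining assertions follow, as $d/2\le d-1\le2(d-2)$ for $d\ge3$.
\end{proof}

\subsection{Arbitrary Connected Graphs: Proof of Theorem~\ref{thm:all}}

Suppose that $J\subseteq E(G)$ and that exactly two vertices $u,v$ touch both $J$ and $E(G)\sm J$.
The \defn{twist} of $J$ exchanges the roles of $u$ and $v$ in all edges of $J$.
A cycle either lies on one side or consists of a $u$--$v$ path on each side, so a twist preserves the edge sets of cycles. It therefore preserves simplicity, $2$-connectivity and the spanning trees. If edges keep their colours, it also preserves all $\rho_i$ and $\mu$.

\begin{lemma}\label{lem:twist}
Suppose that $G$ is $2$-connected and $f$ uses at least two colours. After a suitable sequence of twists, $|P_i|\ge\rho_i-\max\{1,4\mu\}$ for every $i$.
\end{lemma}
\begin{proof}
Twist so that the number of pieces is as small as possible.
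We claim that $B$ then has no path $X_0,v_1,X_1,\dots,v_t,X_t$, with all internal nodes of degree $2$, from a bead $X_0$ to another piece $X_t$ of the same colour.

Suppose it does. Let $v_0$ be the mixed vertex of $X_0$ other than $v_1$, and let $J$ be the union of the edge sets of $X_0,\dots,X_{t-1}$.
Only $v_0$ and $v_t$ can touch both $J$ and its complement. By $2$-connectivity they are distinct and both do.
Twist $J$. Each piece lies on one side of the twist, so it stays connected. But $X_0$ now contains $v_t$ and merges with $X_t$, contradicting minimality.

If $\mu=0$, then $B$ is a cycle. By the claim there is at most one piece of each colour, so $\rho_i-|P_i|\le1$ by~\eqref{eq:count}.

If $\mu\ge1$, then from each bead of colour $i$ walk along $B$ in each of the two directions, stopping at the first branch node.
By the claim, such a walk meets no other piece of colour $i$. Thus it ends in $Z\sm Z_i$, and it is determined by its last edge.
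So the number of beads of colour $i$ is at most $\frac12\sum_{z\in Z\sm Z_i}d(z)$. Now~\eqref{eq:count} and~\eqref{eq:branch} give $\rho_i-|P_i|\le4\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Equivalent graphs have the same discrepancy, so the first inequality follows from~\eqref{eq:ub}.
For the second, let $f$ be optimal and put $\psi(x)=\max\{x,4(x-1)\}$. This function is convex and vanishes at $0$, so it is superadditive on $[0,\infty)$.

For a block $H$ of $G$, let $\rho_i(H)$ be the size of a largest colour-$i$ forest in $H$, and put $\lambda(H)=\sum_i\rho_i(H)-(|H|-1)\ge0$.
We have $\rho_i=\sum_H\rho_i(H)$ and $n-1=\sum_H(|H|-1)$, so $D=y+\sum_H\lambda(H)$ by~\eqref{eq:D}.

If $H$ is monochromatic, choose any vertex as its root.
Otherwise $H$ is $2$-connected; twist it as in Lemma~\ref{lem:twist}, where the role of $\mu$ is played by $\lambda(H)-1$, and choose a mixed vertex as its root.
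In both cases, for every $i$, at least $\rho_i(H)-\psi(\lambda(H))$ non-root vertices of the block see only colour $i$ within it.

Take disjoint copies of the resulting blocks and identify all their roots. The graph $G'$ so obtained has the same cycles as $G$, and is therefore equivalent to $G$. The colouring $f$ is optimal for $G'$, with the same numbers $\rho_i$. In $G'$ we have
\[
|P_i|\ge\rho_i-\sum_H\psi(\lambda(H))\ge\rho-\psi(y)-\sum_H\psi(\lambda(H))\ge\rho-\psi(D).
\]
Label each piece of $G'$ by its colour. Observation~\ref{obs:label} gives $s_r(G')\le r\psi(D)-(D-1)$.
The right-hand side is $1$ for $D=0$, is $r$ for $D=1$, and is $(4r-1)(D-1)$ for $D\ge2$.
\end{proof}

\subsection{Higher Connectivity: Proof of Theorem~\ref{thm:k}}

Labelling every piece by its own colour is not enough for the sharp constant. We let the pieces of low degree choose their labels by a vote, and analyse the outcome by discharging.

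\begin{proof}[Proof of Theorem~\ref{thm:k}]
Put $c=k/(k-2)$ and let $f$ be optimal.
If $\rho=n-1$, then $D-1\ge n-2$ and $cr-1\ge\frac{k+2}{k-2}\ge\frac{n}{n-2}$, so the bound follows from $s_r(G)\le n$.
We may thus assume that no piece spans $G$. Then every piece has degree at least $2$ by Lemma~\ref{lem:B}.
A piece with a pure vertex has degree at least $k$, since its mixed vertices separate that vertex from the vertices outside the piece.

If a vertex $v$ lies in exactly two pieces $X,X'$, then
\begin{equation}\label{eq:ab}
d(X)+d(X')\ge k+2.
\end{equation}
This is clear if one of them has a pure vertex. Otherwise, $v$ has at most $(d(X)-1)+(d(X')-1)$ neighbours in $G$, while $G$ has minimum degree at least $k$.

Call a piece \defn{small} if its degree is less than $k/2+1$, and \defn{large} otherwise. Small pieces have no pure vertices.
For a small piece $Y$ and a colour $j$, let $U_j(Y)$ be the set of vertices of $Y$ that lie in exactly one other piece, this piece having colour $j$.
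By~\eqref{eq:ab} the other piece is large. Hence the sets $U_j(Y)$, over all $j$ and all small $Y$, are pairwise disjoint.

Define a labelling $g$ as follows. A large piece is labelled by its colour. A small piece $Y$ is labelled by a colour $j$ that maximises $|U_j(Y)|$; note that then $U_j(Y)\subseteq V_j(g)$.
Fix a colour $i$. We show that
\begin{equation}\label{eq:goal}
|V_i(g)|\ge\rho_i-c\mu.
\end{equation}
For $v\in M$ put
\[
h(v)=\sum_{X\ni v}\Bigl(1-\frac1{d(X)}\Bigr)-1.
\]
Put $\ell(v)=1-1/d(X)$ if $v$ lies in a piece $X$ of colour $i$, and $\ell(v)=0$ if there is no such piece.
By~\eqref{eq:count}, $\sum_{v\in M}h(v)=\mu$ and $\sum_{v\in M}\ell(v)=\rho_i-|P_i|$.
The pure vertices in $V_i(g)$ are exactly those of $P_i$. So~\eqref{eq:goal} says that the charges
\[
\sigma(v):=c\,h(v)-\ell(v)+\mathbf 1_{v\in V_i(g)},\qquad v\in M,
\]
have a nonnegative sum.

\begin{claim}\label{claim:charge}
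Every $v\in M$ satisfies $c\,h(v)\ge1/2$. If $v$ lies in none of the sets $U_i(Y)$, then also $c\,h(v)\ge\ell(v)$.
\end{claim}
\begin{proof}
Each term $1-1/d(X)$ is at least $1/2$. So if $v$ lies in three or more pieces, then $h(v)$ is at least the largest of its terms, and both assertions hold.

Suppose that $v$ lies in exactly two pieces, of degrees $a,b\ge2$. By~\eqref{eq:ab} and convexity, $1/a+1/b\le1/2+1/k$. Thus $h(v)=1-1/a-1/b\ge1/(2c)$.

For the second assertion we may assume that the piece of degree $a$ has colour $i$. The other piece is then large, so $b\ge k/2+1$. We check that $b(1-1/a)\ge k/2$. This is immediate if $a\ge k/2+1$. If $2\le a\le k/2+1$, then by~\eqref{eq:ab},
\[
2b(a-1)-ka\ge2(k+2-a)(a-1)-ka=(a-2)(k+2-2a)\ge0.
\]
Hence $1/b\le\frac2k\ell(v)$, and $h(v)=\ell(v)-1/b\ge\ell(v)/c$.
\end{proof}

By the claim, and since $\ell(v)<1$, every charge is at least $-1/2$, and a negative charge can occur only in a set $U_i(Y)$ with $g(Y)\ne i$.
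Consider a nonempty set of this kind, and let $j=g(Y)$.
The colour of $Y$ is not $i$, because $Y$ meets another piece of colour $i$. So every $v\in U_j(Y)$ has $\ell(v)=0$, and hence $\sigma(v)\ge1/2$.
As $|U_j(Y)|\ge|U_i(Y)|$, the total charge on $U_i(Y)\cup U_j(Y)$ is nonnegative. These unions are disjoint for different $Y$, which proves~\eqref{eq:goal}.

By~\eqref{eq:D} and~\eqref{eq:goal}, $|V_i(g)|\ge\rho-y-c\mu\ge\rho-c(D-1)$ for every $i$.
Observation~\ref{obs:label} gives $s_r(G)\le(cr-1)(D-1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

When twists are not available, the beads cannot be sorted by colour. We relabel them instead, so that equal labels form few intervals and no colour loses much weight. Throughout this section, $\theta=(r-1)/r$.

A \defn{necklace} is a finite sequence of beads $X$ with positive integer weights $w(X)$. We write $W$ for its total weight.
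For a possibly partial colouring $g$ of the beads by $[r]$, let $W_i(g)$ be the total weight in colour $i$. Let $R_i(g)$ be the number of \defn{runs} of colour $i$, meaning maximal intervals of consecutive beads of that colour.
Changing, adding or erasing the colour of one bead increases each $R_i$ by at most $1$.
Given an initial colouring $f$ of all the beads, the \defn{cost} of another such colouring $g$ is
\[
\max_{i\in[r]}\bigl(W_i(f)-W_i(g)+R_i(g)\bigr).
\]

\begin{lemma}\label{lem:necklace}
Let $t\ge1$. Suppose that a necklace and its colouring $f$ satisfy $W\le2t^2$ and
\[
\sum_{f(X)\ne i}(w(X)-1)\le\theta t^2\qquad\text{for every }i\in[r].
\]
Then there is a colouring of cost at most $\theta t+O_r(1)$.
\end{lemma}

We need three auxiliary lemmas. In their proofs we identify the necklace with $[0,W]$, each bead being a closed interval with integer ends whose length is its weight.

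The first lemma suffices when there are few beads of more than constant weight.
It uses a theorem of Stromquist and Woodall~\cite{SW}: given $m$ finite non-atomic measures on an interval and $\alpha\in[0,1]$, some union of at most $m$ subintervals carries exactly the fraction $\alpha$ of each measure.

\begin{lemma}\label{lem:few}
Let $C\ge1$, and let $m_j$ be the number of beads $X$ with $w(X)>C$ and $f(X)=j$. Then there is a colouring of cost at most $\max_i\sum_{j\ne i}m_j+O_r(C)$.
\end{lemma}
\begin{proof}
Call a bead \emph{tiny} if its weight is at most $C$. Let $\pi_i$ be the fraction of the weight of the tiny beads that has colour $i$, taking $\pi_i=1/r$ if there are no tiny beads.
Consider $r+1$ measures: length restricted to the tiny beads, and, for each $j$, the measure that spreads unit mass uniformly over each non-tiny bead of colour $j$.

Apply the Stromquist--Woodall theorem $r-1$ times, each time to the measures restricted to the part not yet assigned. This partitions the necklace into sets $J_1,\dots,J_r$, each a union of $O_r(1)$ intervals, such that $J_i$ carries the fraction $\pi_i$ of every measure.
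Move each of the $O_r(1)$ divided beads wholly into one set. This changes each measure of each set by $O_r(C)$.

Let $g$ give colour $i$ to the tiny beads in $J_i$ and agree with $f$ on non-tiny beads. Then $W_i(g)\ge W_i(f)-O_r(C)$.
Inside $J_i$, a run of colour $i$ is interrupted only by non-tiny beads of other colours. Outside $J_i$, colour $i$ appears only on non-tiny beads. Therefore
\[
R_i(g)\le\pi_i\sum_{j\ne i}m_j+(1-\pi_i)m_i+O_r(C).
\]
It remains to note that $m_i\le\sum_{j\ne i'}m_j$ for any $i'\ne i$.
\end{proof}

In the remaining cases we colour most of the beads and then distribute the rest.
Call a partial colouring $g$ \defn{feasible} if the \defn{demands} $W_i(f)-W_i(g)$ are all nonnegative. The demands add up to the weight of the uncoloured beads.
The distribution is done by a variant of the usual greedy rounding (compare~\cite{BG}).

\begin{lemma}\label{lem:greedy}
Let $c_1,\dots,c_r\ge0$, and consider finitely many items with nonnegative weights adding up to $\sum_ic_i$.
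\begin{enumerate}
\item Suppose that all weights are at most $\tau$, and that some item has weight in $[r\gamma,\tau-r\gamma]$, where $\gamma\ge0$. Then the items can be distributed so that each colour $i$ receives weight at least $c_i-\theta\tau+\gamma$.
\item Suppose that all weights are at most $\tau'$, and that the items of weight at most $\tau$ together weigh at least $r\tau'$, where $\tau,\tau'>0$. Then the items can be distributed so that each colour $i$ receives weight at least $c_i-\theta\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Item~1, put $\delta=\theta\tau-\gamma$, which is nonnegative as $2r\gamma\le\tau$, and put $b_i=c_i-\delta$. We may assume that $b_i>0$ exactly for $i\le q$, where $q\ge1$.
The total weight is at least $b_1+\dots+b_q+q\delta$, and $q\delta\ge(q-1)\tau-r\gamma$.

Set aside an item of weight in $[r\gamma,\tau-r\gamma]$. Give the other items to colour $1$ one at a time, until it has weight at least $b_1-r\gamma$ or none is left. If its weight is then below $b_1$, add the item that was set aside. In all cases colour $1$ receives weight between $b_1$ and $b_1+\tau-r\gamma$.
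For $i=2,\dots,q$ in turn, give unused items to colour $i$ until its weight reaches $b_i$; it receives at most $b_i+\tau$. The items do not run out, because the first $q-1$ colours exceed their numbers $b_i$ by at most $(q-1)\tau-r\gamma$ in total. Distribute any remaining items arbitrarily.

For Item~2, first give out the items heavier than $\tau$, each to a colour whose unfilled demand is at least $\tau'$. Such a colour exists, since the unfilled demands add up to at least $r\tau'$. Then apply Item~1 to the remaining items and demands, with $\gamma=0$ and a dummy item of weight $0$.
\end{proof}

The third lemma lets us prescribe where the uncoloured beads lie.
Recall that the Schnirelmann density of a set $A$ of nonnegative integers is $\inf_{m\ge1}|A\cap[1,m]|/m$.
Mann's theorem~\cite{Mann} states that if two such sets contain $0$ and have densities $\alpha$ and $\beta$, then their sumset has density at least $\min\{1,\alpha+\beta\}$.

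\begin{lemma}\label{lem:cuts}
Put $L=W/(10^4r^2)$. Let $\cE$ be a set of beads, each of weight at most $L$, whose total weight is at least $W/32>0$. Then there is a feasible partial colouring that has $O_r(1)$ runs and leaves $O_r(1)$ beads uncoloured, all of them in $\cE$.
\end{lemma}
\begin{proof}
Call an integer $p\in[0,W)$ \emph{good} if the beads of $\cE$ cover at least $1/64$ of $[p,q]$ for every integer $q\in(p,W]$.
There are at least $W/64$ good points, by the usual rising sun argument. Indeed, walk from $0$ to $W$, stepping from a good $p$ to $p+1$ and from any other $p$ to a $q$ that violates the condition. Steps of the second kind pass over at most $W/64$ of the weight of $\cE$, and the rest is passed in unit steps.

Put $N=64(r-1)$. Note that $L\ge1$ and $3LN\le W/(32r)\le W/64$.
An interval of length $L$ contains at most $2L$ integers, and at most $L$ good points exceed $W-L$. So, choosing greedily from the left, we find $N$ good points $p$ whose \emph{windows} $[p,p+L]$ are disjoint and contained in $[0,W]$.

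For each chosen $p$, let $A_p$ be the set of integers $z\ge0$ such that $z>L$ or $p+z$ lies in a bead of $\cE$. Since $p$ is good, $A_p$ contains $0$ and has Schnirelmann density at least $1/64$.
By Mann's theorem, the sum of any $64$ of these sets contains every nonnegative integer. We conclude the following.
\begin{itemize}
\item[$(*)$] Given any $64$ windows and an integer $z\in[0,L]$, there are subintervals of these windows, one in each and possibly of length $0$, whose lengths add up to $z$ and whose ends lie in beads of $\cE$.
\end{itemize}

Call a bead a \emph{giant} if its weight exceeds $L$. There are $O_r(1)$ giants, and they keep their colours. An interval supplied by $(*)$ cannot overlap the interior of a giant, as it would have to contain the whole giant.
Let $c_i$ be the weight of the non-giant beads that have colour $i$ under $f$. Since $\sum_ic_i\ge W/32$, we may assume that $c_r\ge W/(32r)$.

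Call a non-giant bead \emph{free} if it meets no window. The other non-giant beads weigh at most $3LN\le c_r$ in total, so the free beads weigh at least $c_1+\dots+c_{r-1}$.
For $i=1,\dots,r-1$ in turn, give colour $i$ to the longest initial segment of the unused free beads whose weight is at most $c_i$.
This weight falls short of $c_i$ by an integer in $[0,L]$. Make up the difference exactly by giving colour $i$ to intervals supplied by $(*)$, using $64$ new windows.
Finally, give colour $r$ to everything that remains.

Each colour $i$ now occupies $O_r(1)$ intervals of total length exactly $W_i(f)$. At most $2N$ beads carry more than one colour, and they all belong to $\cE$. Leaving these uncoloured proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:necklace}]
The colouring $f$ has cost at most $W\le2t^2$, so we may assume that $t$ is large in terms of $r$.
Put $C=640r^2$ and $T=t+1$.
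By Lemma~\ref{lem:few}, we may assume that for some $i$ the set $\cY$ of beads $X$ with $w(X)>C$ and $f(X)\ne i$ has at least $\theta t\ge t/2$ members.
By the hypothesis, their average weight is at most $T$.
Call a bead of $\cY$ \emph{light} if its weight is at most $T/2$, \emph{medium} if its weight lies in $(T/2,T]$, and \emph{heavy} otherwise. Let $x$ be the number of light beads.

\medskip\noindent\emph{Case 1: $x\ge t/(40r)$.}
Keep the colours of the beads of weight more than $16t$; there are at most $t/8$ of them.
Lay all other beads end to end in their order, and cut the result into $r$ consecutive segments whose lengths are the current demands. Colour the $i$th segment with colour $i$, leaving uncoloured the at most $r-1$ beads that are cut.
This partial colouring is feasible and has at most $t/8+1$ runs of each colour.

Now uncolour $\lceil t/(40r)\rceil$ light beads. They weigh at least $Ct/(40r)=16rt$ in total.
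Complete the colouring by Item~2 of Lemma~\ref{lem:greedy}, with $\tau'=16t$ and $\tau=T/2$. As $\theta\ge1/2$, the cost is at most
\[
\theta T/2+t/8+t/(40r)+O_r(1)\le\theta t+O_r(1).
\]

\medskip\noindent\emph{Case 2: $x<t/(40r)$ and there are at least $4r$ medium beads.}
At least half of the beads in $\cY$ have weight at most $2T$. So the set $\cE$ of those with weight in $(T/2,2T]$ has at least $t/4-x\ge t/8$ members, and weighs at least $t^2/16\ge W/32$.
In particular $W\ge t^2/16$, so Lemma~\ref{lem:cuts} applies to $\cE$ when $t$ is large.
In the resulting partial colouring, uncolour $4r$ medium beads; they weigh at least $2rT$ in total.
Item~2 of Lemma~\ref{lem:greedy}, with $\tau'=2T$ and $\tau=T$, gives a colouring of cost at most $\theta T+O_r(1)$.

\medskip\noindent\emph{Case 3: $x<t/(40r)$ and there are fewer than $4r$ medium beads.}
There are at least $t/2-x-4r\ge T/4$ heavy beads. Since the average weight in $\cY$ is at most $T$, the sum of $w(X)-T$ over the heavy beads is at most $(x+4r)T$.
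Hence at most $T/8$ of them weigh more than
\[
\tau:=T+8(x+4r).
\]
The other heavy beads form a set $\cE$ of weight at least $T^2/8\ge W/32$. As $\tau\le2T$, Lemma~\ref{lem:cuts} again applies. Take the partial colouring it provides.

Put $\gamma=9x$. The light beads weigh at least $Cx\ge r\gamma$ in total. Choose a minimal set of them of weight at least $r\gamma$, which is empty if $x=0$.
Its weight is at most $r\gamma+T/2\le\tau-r\gamma$, because $2r\gamma=18rx\le T/2$.
Uncolour these at most $x$ beads and treat them as a single item.
Item~1 of Lemma~\ref{lem:greedy} now gives a colouring of cost at most
\[
\theta\tau-\gamma+x+O_r(1)\le\theta T+8x-9x+x+O_r(1)=\theta t+O_r(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $f$ be an optimal colouring of $G$, and use the notation of Section~\ref{sec:main}.
Since $s_r(G)\le n$, we may assume that $D<n-1$. Then $f$ uses at least two colours, and $0\le\mu\le n$ by Lemma~\ref{lem:B} and~\eqref{eq:D}.

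The graph $B-Z$ is a disjoint union of paths or a single cycle. List the beads in their order along these paths, one path after another, or in their order around the cycle. With the weights $w(X)=|X|-1$ they form a necklace.
We check the hypotheses of Lemma~\ref{lem:necklace} for $t=\sqrt n+y$.
First, $W\le\sum_i\rho_i=n+\mu\le2t^2$.
Second, a bead $X$ has $w(X)-1$ pure vertices, at least $\rho_i$ vertices touch colour $i$, and $\rho\ge n/r$. Hence
\[
\sum_{\text{beads }X:\ f(X)\ne i}(w(X)-1)\le n-\rho_i\le\theta n+y\le\theta t^2.
\]
Let $g$ be the colouring of the beads given by the lemma. Its cost is at most $\theta\sqrt n+y+O_r(1)$. Extend $g$ to a labelling by giving every other piece its own colour.

Fix $i$, and let $b$ be the number of beads labelled $i$. Counting the pure and the mixed vertices of $V_i(g)$ separately, we get
\begin{equation}\label{eq:Vi}
|V_i(g)|=\bigl(\rho_i-W_i(f)+W_i(g)\bigr)-\sum_{z\in Z_i}(d(z)-1)-b+|V_i(g)\cap M|.
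\end{equation}
There are $2b$ edges $Xv$ of $B$ in which $X$ is a bead labelled $i$. When $d(v)=2$, let $X'$ denote the other piece containing $v$. Each of these edges is of one of three kinds.
\begin{itemize}
\item $d(v)=2$ and $g(X')=i$. Then $v\in V_i(g)$, so there are at most $2|V_i(g)\cap M|$ such edges.
\item $d(v)=2$ and $X'$ is a bead with $g(X')\ne i$. Such an edge marks an end of a run of colour $i$, so there are at most $2R_i(g)$ of them.
\item $v\in Z$, or $d(v)=2$ and $X'\in Z\sm Z_i$. Then $Xv$ or $vX'$, respectively, is an edge at a node of $Z\sm Z_i$, and it determines $Xv$. So there are at most $\sum_{z\in Z\sm Z_i}d(z)$ such edges.
\end{itemize}
Substituting the resulting bound on $b$ into~\eqref{eq:Vi}, and using~\eqref{eq:branch} and~\eqref{eq:D}, we obtain
\begin{align*}
|V_i(g)|&\ge\rho_i-4\mu-\bigl(W_i(f)-W_i(g)+R_i(g)\bigr)\\
&\ge\rho-2y-4\mu-\theta\sqrt n-O_r(1)\ \ge\ \rho-4(D-1)-\theta\sqrt n-O_r(1).
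\end{align*}
The theorem follows from Observation~\ref{obs:label}, since $r\theta=r-1$.
\end{proof}

\section{Tightness: Proof of Proposition~\ref{prop:tight}}\label{sec:tight}

The first three constructions are assembled from cliques of carefully chosen sizes, in the spirit of the clique cycles of~\cite{GKM}.

Let $F$ be a $k$-regular $k$-edge-connected graph on $N$ vertices, where $k\ge2$; such graphs exist for all even $N>k$.
An \defn{inflation} of $F$ consists of disjoint cliques, one for each vertex of $F$ and each with more than $k$ vertices, together with a matching that has one edge between two cliques whenever the corresponding vertices are adjacent in $F$.
An inflation is $k$-connected, because deleting fewer than $k$ vertices empties no clique and destroys fewer than $k$ matching edges.

\begin{observation}\label{obs:values}
Suppose that $V(G)$ is covered by $N'$ cliques. Suppose that these have positive integer values adding up to $rA$, where $A$ is an integer, and that a clique of value $u$ has at most $uq+1$ vertices.
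If a balanced $r$-separation has parts of size greater than $(A-1)q+N'$, then each clique meets exactly one part, and the cliques meeting any given part have total value $A$.
\end{observation}
\begin{proof}
A clique meets at most one part, and the cliques meeting a given part must have total value at least $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
\emph{Item 1.}
Take $F$ as above with $N$ large. Put $A=N-r+1$, $q=kN$ and $q_0=Aq+1-kN/2$.
Let $G$ be an inflation of $F$ with one clique $Q$ on $q_0$ vertices, $A$ cliques on $q+1$ vertices and $r-2$ cliques on $Aq+1$ vertices. Then $n=rAq-m$, where $m=(k-2)N/2$.

Give colour $1$ to $Q$ and the matching, colour $2$ to the $A$ cliques of the second kind, and one of the colours $3,\dots,r$ to each remaining clique, using each once. Every $\rho_i$ is at most $Aq$, so $D-1\le m$.

Assign value $1$ to the cliques of the second kind and value $A$ to all others. We have $q_0\ge(A-1)q+N$. If a balanced separation had parts larger than $q_0$, then by Observation~\ref{obs:values} one part would meet no clique other than $Q$, which is impossible. Hence
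\[
s_r(G)\ge n-rq_0=\Bigl(\frac{kr}{k-2}-1\Bigr)m-r\ge\Bigl(\frac{kr}{k-2}-1\Bigr)(D-1)-r.
\]

\emph{Item 2.}
Take $F$ cubic and $3$-edge-connected with $N$ large. Put $a=3N/2-r+2$, $A=aN$ and $q=5N$. In this construction a clique of value $u$ has exactly $uq+1$ vertices.
Let $G_0$ be an inflation of $F$ with $N-1$ cliques of value $1$ and one of value $A-N+1$. Call these the \emph{vertex cliques}.
Obtain $G$ by extending each of the $3N/2$ matching edges, using new vertices, to an \emph{edge clique}. Of the edge cliques, $a$ have value $N$ and $r-2$ have value $A$.
Then $G$ is $2$-connected and $n=rAq+5N/2-3N=rAq-N/2$.

Use colour $1$ on the vertex cliques, colour $2$ on the edge cliques of value $N$, and a different remaining colour on each other edge clique. Every $\rho_i$ is at most $Aq$, so $D-1\le N/2$.

Suppose that a balanced separation has parts larger than $Aq-2N$, a number which is at least $(A-1)q+5N/2$.
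Modulo $N$, the value of a vertex clique is $1$ and that of an edge clique is $0$.
So by Observation~\ref{obs:values}, some part meets all $N$ vertex cliques, and therefore meets no edge clique. But only $Aq-2N$ vertices lie outside the edge cliques, a contradiction. Hence
\[
s_r(G)\ge n-r(Aq-2N)=(4r-1)N/2.
\]

We claim that $s_r^*(G)=s_r(G)$. By Whitney's theorem~\cite{Whi}, every graph equivalent to a $2$-connected graph arises from it, up to isomorphism, by a sequence of twists. So it suffices to show that any twist of $G$, at a pair $u,v$ say, gives a graph isomorphic to $G$.
Since $G_0$ is $3$-connected, $G-u-v$ is connected unless $uv$ is a matching edge. In that case it has two components, one of which is the rest of the edge clique on $uv$.
Thus one side of the twist is the single edge $uv$, or the edge clique on $uv$ with or without that edge. This side is symmetric in $u$ and $v$, which proves the claim.

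We now have $s_r^*(G)\ge(4r-1)N/2\ge(4r-1)(D-1)$ and $s_r^*(G)>r$. Theorem~\ref{thm:all} gives equality.

\medskip
\emph{Item 3.}
Let $a\ge2$ and $q=ra$. Let $G$ be an inflation of the cycle of length $N=(r-1)a+1$, with one clique $Q$ on $(a-1)q$ vertices and $(r-1)a$ further cliques on $q$ vertices. Then $G$ is $2$-connected and $n=q(q-1)$.

Use colour $1$ on $Q$ and the matching, and each other colour on $a$ of the further cliques.
Then $\rho_1\le(a-1)q-1+N=a(q-1)$, and $\rho_i=a(q-1)$ for $i\ge2$. Since $a(q-1)=n/r$, we get $D\le1$.

The clique sizes are multiples of $q$ adding up to $(ra-1)q$, and each clique meets at most one part of a balanced separation. So some part has at most $(a-1)q$ vertices, and
\[
s_r(G)\ge n-r(a-1)q=(r-1)q>(r-1)\sqrt n.
\]

\emph{Item 4.}
Let $s\ge k$ and $m=r^2s$, and let $G$ be the complete bipartite graph with sides $S$ and $U$ of sizes $s$ and $m$. Clearly $s_r^*(G)\le s_r(G)\le s$. By the first inequality of Theorem~\ref{thm:all}, it suffices to show that $D\ge(r-1)(s-1)$.

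Fix an optimal colouring, and let $m_i$ be the number of vertices of $U$ that touch colour $i$. Then $\rho_i\ge m_i$.
If $U$ contains a pure vertex of every colour, then for each $i$ the set $S$ lies in one piece of colour $i$, so $\rho_i=m_i+s-1$. In this case
\[
D\ge\sum_i\rho_i-(m+s-1)\ge(r-1)(s-1).
\]
Otherwise some $r-1$ colours together touch all of $U$. Then $\rho\ge m/(r-1)$, and so $D\ge m/(r-1)-s+1\ge(r-1)(s-1)$.
\end{proof}

\section{Proof of Corollaries}\label{sec:cor}

Corollary~\ref{cor:two} is the case $r=2$ of Theorem~\ref{thm:k} and~\eqref{eq:ub}, since $\frac{2k}{k-2}-1=\frac{k+2}{k-2}$.

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
The graph $Q_d$ is $d$-connected, so by Corollary~\ref{cor:two} it suffices to estimate $s_2(Q_d)$.
Put $b_j=\sum_{i\le j}\binom di$. By Harper's inequality~\cite{Har}, a set of at least $b_j$ vertices of $Q_d$ has at least $b_{j+1}$ vertices in its closed neighbourhood.

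Let $d$ be even. If a balanced separation has $|V_1|\ge b_{d/2-1}$, then $|V_2|\le2^d-b_{d/2}=b_{d/2-1}$. So the parts have size at most $b_{d/2-1}$, and deleting the middle layer attains this. Hence $s_2(Q_d)=\binom d{d/2}$.

Copying a separation of $Q_d$ to both halves of $Q_{d+1}$ shows that $s_2(Q_{d+1})\le2s_2(Q_d)$ for every $d$. For odd $d\ge3$ this gives
\[
\binom{d}{\lfloor d/2\rfloor}=\frac12s_2(Q_{d+1})\le s_2(Q_d)\le2s_2(Q_{d-1})=\frac{d+1}{d}\binom{d}{\lfloor d/2\rfloor}.\qedhere
\]
\end{proof}

\end{document}
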